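\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Markov Bases of Totally Unimodular Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaconis and Eriksson conjectured, and Yamaguchi, Ogawa and Takemura proved, that the toric ideal of the Birkhoff polytope is generated in degree at most three. We show that this bound holds for every lattice polytope defined by a totally unimodular system. Quadrics suffice for all right-hand sides exactly when the matroid of the system has no $M^*(K_{3,3})$-minor. The proof turns the sums in Seymour's decomposition theorem into toric fiber products. For matching polytopes of arbitrary graphs there is no bound at all, contrary to a conjecture of Mori, Motomura, Ohsugi and Tsuchiya.
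\end{abstract}

\maketitle

\section{Introduction}

A lattice polytope $P$ defines a toric statistical model whose states are the lattice points of $P$. A sample is a multiset of states, and its sufficient statistic is their sum. A Markov basis is a set of moves that connects any two samples with the same size and sum. By a theorem of Diaconis and Sturmfels \cite{DS}, this is the same as a set of binomials generating the toric ideal $I_P$. The largest degree of a minimal generator is the \emph{Markov degree} of $P$.

Diaconis and Eriksson \cite{DE} conjectured that the Birkhoff polytope has Markov degree at most three in all dimensions. This was proved by Yamaguchi, Ogawa and Takemura \cite{YOT}. An equivalent statement on edge colorings of bipartite graphs is due to Asratian and Mirumyan \cite{AM}. Domokos and Jo\'o \cite{DJ} extended the bound to all flow polytopes. For the dual class, the alcoved polytopes, Lam and Postnikov \cite{LP} showed that quadrics suffice.

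Both classes are cut out by totally unimodular matrices, and this raises the question of whether total unimodularity alone bounds the Markov degree. Every such polytope is normal \cite{BT} and has a regular unimodular triangulation \cite{HPPS}, but the degree bounds that follow from these facts grow with the dimension. We know of no earlier bound that is independent of the dimension. A second way to generalize the Birkhoff polytope is to take matchings in non-bipartite graphs. Mori, Motomura, Ohsugi and Tsuchiya \cite{MMOT} conjectured that the Markov degree is then at most four.

This article settles both problems. For totally unimodular systems the Markov degree is at most three, and a single excluded minor decides whether cubics ever occur (Theorem \ref{thm:main}). For matching polytopes it is unbounded (Theorem \ref{thm:matching}).

Our method comes from the work of Sturmfels and Welker \cite{SW} on ranking models. They compute Markov bases for maximal chains in a graded poset by cutting the poset along one rank. A chain meets that rank in exactly one element, so the data recorded at the cut are linearly independent. Sullivant's toric fiber product \cite{Sul} then assembles the two halves. We cut a regular matroid along the separations provided by Seymour's theorem \cite{Sey}. Here the data at a cut are not independent. We make them so by recording up to three additional statistics and balancing the sample with quadratic moves. The passage to balanced samples is the hyperplane subdivision method of Haase and Paffenholz \cite{HP}. Seymour's theorem was applied to a different exchange problem, for pairs of matroid bases, in \cite{BMS}.

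Section 2 presents small examples. Section 3 contains the definitions, the main theorem and the gluing construction. The three kinds of building blocks are treated next: potentials and flows in Section 4, and the matroid $R_{10}$ in Section 5. Section 6 completes the proof and draws two consequences. Matchings are the subject of Section 7.

\section{Unimodular Models: A First Look}

The smallest model that needs a cubic is the $3\times3$ Birkhoff polytope $B_3$. Its only relation says that the three even permutation matrices and the three odd ones have the same sum. The nine matrix entries, viewed as functions on the affine span of $B_3$, represent the matroid $M^*(K_{3,3})$.

The next model is neither a flow polytope nor an alcoved polytope in the given description.

\begin{Example}\label{ex:twelve}
In the lattice $\ZZ^5\cup(\ZZ+\frac12)^5$ consider the polytope
\[ 0\le y_a+y_b\le 1\qquad (1\le a<b\le5). \]
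Its twelve lattice points form six antipodal pairs. With suitable names $p_i,q_i$ for the unknowns, the toric ideal is generated by the quadrics $p_iq_i-p_jq_j$ and the twenty cubics
\[ p_ap_bp_c-q_dq_eq_f,\qquad \{a,b,c,d,e,f\}=\{1,\dots,6\}. \]
This is verified in Section 5. \qed
\end{Example}

The following example shows what has to be done at a cut.

\begin{Example}
Suppose that two models share two statistics $t_1,t_2$ with values in $\{0,1\}$. The totals of $t_1$ and $t_2$ do not determine how often each value $(t_1,t_2)$ occurs, because $(0,0)+(1,1)=(1,0)+(0,1)$. Now add the statistic $t_3=-t_1-t_2$, and require that it also takes at most two consecutive values on the sample. The square is cut into two triangles, and the sample lies in one of them. The totals now determine all frequencies, as they do on one rank of a graded poset. \qed
\end{Example}

\section{Unimodular Models: Definitions and General Results}

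Let $\Lambda$ be a lattice of finite rank, with dual lattice $\Lambda^*$. A \emph{unimodular system} on $\Lambda$ is a finite family $E$ in $\Lambda^*$ that spans $\Lambda^*\otimes\QQ$, such that every $\QQ$-basis contained in $E$ is a $\ZZ$-basis of $\Lambda^*$. An \emph{$E$-polytope} is a nonempty set
\[ P=\{x\in\Lambda\otimes\RR : a_e\le e(x)\le b_e\ \text{ for all } e\in E\},\qquad a_e,b_e\in\ZZ . \]
Its vertices lie in $\Lambda$, since each is obtained by assigning integer values to a basis. If $A$ is totally unimodular and $b$ is integral, then every polytope $\{x:Ax\le b\}$ or $\{x\ge0: Ax=b\}$ is of this form.

Fix a field $\KK$. The toric ideal $I_P$ is the kernel of the map
\[ \KK[\,p_u : u\in P\cap\Lambda\,]\to\KK[\Lambda\oplus\ZZ],\qquad p_u\mapsto (u,1). \]
An \emph{$r$-move} replaces at most $r$ members of a sample by equally many lattice points with the same sum. The ideal $I_P$ is generated in degree $\le r$ if and only if any two samples from $P$ with the same size and sum are joined by $r$-moves inside $P$ \cite{DS}.

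The linear dependencies in $E$ define a regular matroid $M(E)$. Every regular matroid arises in this way, and it determines $E$ up to lattice isomorphism and sign changes. We refer to \cite{Ox} for these facts and for matroid terminology.

\begin{Theorem}\label{thm:main}
Let $E$ be a unimodular system.
\begin{itemize}
\item[(i)] The toric ideal of every $E$-polytope is generated in degree at most three.
\item[(ii)] All these ideals are generated by quadrics if and only if $M(E)$ has no minor isomorphic to $M^*(K_{3,3})$.
\end{itemize}
\end{Theorem}

Let $m(E)$ be the least $r\ge2$ such that $I_P$ is generated in degree $\le r$ for every $E$-polytope $P$. It depends only on the matroid $M=M(E)$, and we also write $m(M)$. If $E\subseteq E'$ are unimodular systems on the same lattice, then every $E$-polytope is an $E'$-polytope. Hence
\begin{equation}\label{eq:mono}
m(E)\le m(E').
\end{equation}

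A sample $u_1,\dots,u_k$ is \emph{balanced} if $|e(u_i)-e(u_j)|\le1$ for all $e\in E$ and all $i,j$. The \emph{cell} of a real point $c$ is the $E$-polytope
\[ \Gamma(c)=\{x : \lfloor e(c)\rfloor\le e(x)\le\lceil e(c)\rceil \text{ for all } e\in E\}. \]
It is contained in every $E$-polytope that contains $c$. The balanced samples of size $k$ and sum $z$ are precisely the samples of that size and sum from $\Gamma(z/k)$.

\begin{Lemma}\label{lem:balance}
Every sample from an $E$-polytope $P$ can be made balanced by $2$-moves inside $P$. Hence, for $r\ge 2$, we have $m(E)\le r$ if and only if any two balanced samples with the same size and sum are joined by $r$-moves through balanced samples.
\end{Lemma}

\begin{proof}
Suppose that two members $u,u'$ satisfy $|e(u)-e(u')|\ge2$ for some $e\in E$. Choose a lattice point $v$ in the cell $\Gamma((u+u')/2)\subseteq P$. Then $v'=u+u'-v$ lies in the same cell. Replacing $u,u'$ by $v,v'$ strictly decreases the nonnegative integer $\sum_{f\in E}\sum_i f(u_i)^2$, so the process terminates. The second assertion follows because $\Gamma(z/k)$ is an $E$-polytope, and it is contained in $P$ whenever $z/k\in P$.
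\end{proof}

We now glue two unimodular systems $E_1$ and $E_2$, on lattices $\Lambda_1$ and $\Lambda_2$. Assume that their index sets meet in a set $T$ which, in both systems, is of one of the following types:
\begin{itemize}
\item[(a)] $T$ is empty;
\item[(b)] $T$ consists of one nonzero functional;
\item[(c)] $T=\{t_1,t_2,t_3\}$ has rank two, and $t_1+t_2+t_3=0$.
\end{itemize}
We regard $E=E_1\cup E_2$ as a family of functionals on the lattice
\[ \Lambda=\{(x_1,x_2)\in\Lambda_1\times\Lambda_2 : t(x_1)=t(x_2)\text{ for all } t\in T\}. \]
The first assertion below is a form of Brylawski's theorem on generalized parallel connections \cite{Bry}. The second is an instance of the toric fiber product \cite{Sul}, used as in the proof of \cite[Theorem 5.3]{SW}.

\begin{Proposition}\label{prop:glue}
The family $E$ is a unimodular system on $\Lambda$, and
\[ m(E)\le\max\{m(E_1),m(E_2)\}. \]
\end{Proposition}

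\begin{proof}
The subgroup $\ZZ T$ is a direct summand of both $\Lambda_1^*$ and $\Lambda_2^*$, and $\Lambda^*$ is their sum amalgamated along $\ZZ T$. Let $W_i$ be the rational span of $E_i$, and let $U=W_1\cap W_2$, which is the span of $T$.

Let $B\subseteq E$ be a $\QQ$-basis, and put $B_1=B\cap E_1$ and $B_2=B\setminus E_1$. Reduction modulo $U$ shows that $B_i\cup T$ spans $W_i$. So $B_i\cup T$ generates $\Lambda_i^*$, and it suffices to prove that $T\subseteq\ZZ B$.

We have $U=U_1\oplus U_2$, where $U_i=U\cap\operatorname{span}B_i$. We claim that each $U_i$ is spanned by elements of $T$. This is clear unless $\dim U=2$ and $\dim U_i=1$. In that case $B_i$ spans a hyperplane of $W_i$. Let $x$ be a primitive vector of $\Lambda_i$ on which $B_i$ vanishes. By unimodularity, $e(x)\in\{0,\pm1\}$ for all $e\in E_i$. Since $t_1(x)+t_2(x)+t_3(x)=0$, some $t_j$ vanishes at $x$, and this $t_j$ spans $U_i$. The claim follows.

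An element of $E_i$ in the rational span of $B_i$ lies in $\ZZ B_i$. Thus $\ZZ B$ contains a subset of $T$ that spans $U$. Every such subset generates $\ZZ T$. Hence $E$ is unimodular.

For the inequality, write $\tau(u)=(t(u))_{t\in T}$. In a balanced sample of size $k$ and sum $z$, the multiset of the vectors $\tau(u_i)$ is determined by $k$ and $\tau(z)$. This is obvious in cases (a) and (b). In case (c), subtract $\lfloor t_j(z)/k\rfloor$ from the $j$-th coordinate. What remains are vectors in $\{0,1\}^3$ with a fixed coordinate sum. The possible vectors are linearly independent, unless that sum is zero and there is only one. So their total determines their multiplicities.

A balanced sample for $E$ consists of a balanced sample for $E_1$, a balanced sample for $E_2$, and a pairing of their members that preserves $\tau$. Consider an $r$-move between balanced samples for $E_1$. The removed members and the inserted members form balanced samples with the same size and sum, so they have the same multiset of $\tau$-values. The inserted members can therefore take over the partners of the removed ones. This lifts the move to an $r$-move between balanced samples for $E$, leaving the sample for $E_2$ unchanged. The same holds with $E_1$ and $E_2$ interchanged.

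Let $r=\max\{m(E_1),m(E_2)\}$. Given two balanced samples for $E$ with the same size and sum, we use lifted $r$-moves to make their $E_1$-parts agree, and then their $E_2$-parts. The two pairings now differ by a sequence of exchanges of partners, and these are $2$-moves. Lemma \ref{lem:balance} completes the proof.
\end{proof}

We recall the sums of \cite{Sey}. Let $M_1,M_2$ be binary matroids whose ground sets meet in a set $T$. Suppose that $T$ is empty, a single non-loop, or a three-element circuit in both, and that it contains no cocircuit of either. The \emph{$1$-, $2$- or $3$-sum} of $M_1$ and $M_2$ is the binary matroid on the elements outside $T$ whose cycles are those symmetric differences $C_1\triangle C_2$, with $C_i$ a cycle of $M_i$, that avoid $T$. Here a cycle is a disjoint union of circuits.

\begin{Theorem}[Seymour \cite{Sey}]\label{thm:seymour}
Let $M$ be a regular matroid. If $M$ is not $3$-connected, then it is a $1$-sum or $2$-sum of two matroids isomorphic to proper minors of $M$. If $M$ is $3$-connected, then it is graphic, cographic, isomorphic to $R_{10}$, or a $3$-sum of two matroids isomorphic to proper minors of $M$.
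\end{Theorem}

\begin{Corollary}\label{cor:sum}
If $M$ is a $1$-, $2$- or $3$-sum of regular matroids $M_1$ and $M_2$, then $m(M)\le\max\{m(M_1),m(M_2)\}$.
\end{Corollary}

\begin{proof}
Represent $M_i$ by a unimodular system $E_i$. Circuits in such a system have coefficients $\pm1$. So, after sign changes, $T$ is of type (a), (b) or (c), and we can form the glued system $E$. The integer relations among its elements are the sums of a relation in $E_1$ and a relation in $E_2$. Reducing modulo $2$, we see that the cycles of $M(E)$ are the sets $C_1\triangle C_2$. Hence $M(E)\setminus T=M$.

Since $T$ contains no cocircuit of $M_1$, it lies in the span of $E_1\setminus T$. Therefore $E\setminus T$ is a unimodular system on the same lattice as $E$. Now apply \eqref{eq:mono} and Proposition \ref{prop:glue}.
\end{proof}

\section{The Potential Model and the Flow Model}

Both results in this section are known. We include short proofs in the language of balanced samples.

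A graphic matroid is represented by the functionals $x_i-x_j$ on $\ZZ^n/\ZZ\one$, where $ij$ runs over the edges of a connected graph.

\begin{Proposition}[Lam--Postnikov \cite{LP}]\label{prop:graphic}
If $M$ is graphic, then $m(M)=2$.
\end{Proposition}

\begin{proof}
By \eqref{eq:mono} we may assume that all pairs $ij$ are edges. Normalize $x_n=0$. The difference of two members of a balanced sample has entries in $\{0,\pm1\}$, and it cannot have both an entry $1$ and an entry $-1$. So the members form a chain in the coordinatewise order. Along this chain each coordinate is nondecreasing and varies by at most one, so it is determined by its total. Hence a balanced sample is determined by its size and sum, and Lemma \ref{lem:balance} applies.
\end{proof}

Next consider a directed graph with arc set $A$ and vertex set $V$. Let $\partial:\ZZ^A\to\ZZ^V$ send an arc to $\delta_{\rm head}-\delta_{\rm tail}$. The coordinate functionals on the lattice $\ker\partial$ of circulations represent the cographic matroid of the graph. For $b\in\ZZ^V$, a \emph{$b$-flow} is a vector $w\in\{0,1\}^A$ with $\partial w=b$.

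\begin{Lemma}\label{lem:split}
Let $s\in\{0,1,2\}^A$ satisfy $\partial s=2b-(\delta_v-\delta_{v'})$, where $v=v'$ is allowed. Then $s$ is the sum of a $b$-flow and a vector in $\{0,1\}^A$.
\end{Lemma}

\begin{proof}
The arcs with $s_a=1$ form a subgraph in which all degrees are even, except at $v$ and $v'$ when these are distinct. Decompose it into closed trails and a possibly empty trail from $v'$ to $v$, ignoring the directions of the arcs. Put $\sigma_a=\pm1$ according to the direction in which $a$ is traversed, and $\sigma_a=0$ off the subgraph. Then $\partial\sigma=\delta_v-\delta_{v'}$. The two summands are $(s+\sigma)/2$ and $(s-\sigma)/2$.
\end{proof}

The next proof passes through states with a single defect. This idea goes back to Jacobson and Matthews \cite{JM} and is also used in \cite{YOT}.

\begin{Proposition}[\cite{YOT,DJ}]\label{prop:flow}
If $M$ is cographic, then $m(M)\le3$.
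\end{Proposition}

\begin{proof}
Subtracting $\lfloor z/k\rfloor$ turns the balanced samples of size $k$ and sum $z$ into samples of $b$-flows, for one fixed $b$. So it suffices to join two samples $u_1,\dots,u_k$ and $v_1,\dots,v_k$ of $b$-flows with a common sum, again called $z$, by $3$-moves. By induction on $k$, we only need to reach a sample that contains $v_1$.

The circulation $v_1-u_1$ is a sum of signed cycles with disjoint supports, and we add them to $u_1$ one at a time. Each intermediate $b$-flow $u$ agrees on every arc with $u_1$ or with $v_1$. Hence $0\le z-u\le k-1$. It remains to pass from a sample containing $u$ to one containing $u+C$, where $C$ is the next cycle.

Traverse $C$, and let $C_j$ be the signed sum of its first $j$ arcs. Each $\partial C_j$ has the form $\delta_v-\delta_{v'}$. For successive values of $j$ we construct an expression
\[ z=(u+C_j)+w_2+w_3+\dots+w_k, \]
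in which all summands lie in $\{0,1\}^A$ and $w_3,\dots,w_k$ are $b$-flows. For $j=0$ we take the given sample.

Suppose that the next arc $a$ of $C$ has sign $\varepsilon$. Since $0\le (z-u-C)_a\le k-1$, there is an index $i\ge2$ such that $w_i-\varepsilon\one_a$ lies in $\{0,1\}^A$. If $i=2$, we replace $w_2$ by this vector. Otherwise
\[ s=w_2+w_i-\varepsilon\one_a \]
has boundary $2b-\partial C_{j+1}$. Lemma \ref{lem:split} splits $s$ into a $b$-flow, which becomes the new $w_i$, and a second vector, which becomes the new $w_2$.

At every stage, $(u+C_j)+w_2$ has boundary $2b$, so it splits into two $b$-flows by Lemma \ref{lem:split}. Together with $w_3,\dots,w_k$ these form a sample $\mathcal S_j$ with sum $z$. Consecutive samples $\mathcal S_j$ differ in at most three members. We may choose the first to be the given sample and the last to contain $u+C$.
\end{proof}

One cographic matroid needs a sharper statement.

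\begin{Proposition}\label{prop:k5}
We have $m(M^*(K_5))=2$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:flow}, it suffices to join balanced samples of size three with a common sum $z$ by $2$-moves.

Suppose that some $z_a$ is divisible by $3$. Then all members of all these samples have the value $z_a/3$ on $a$. After a translation they are circulations on $K_5$ minus an edge. This graph is planar, so its cographic matroid is graphic, and Proposition \ref{prop:graphic} applies.

Otherwise, reverse arcs so that $z_a\equiv1\pmod 3$ for all $a$. At each vertex the in-degree and the out-degree are congruent modulo $3$ and add up to $4$, so they are equal. Thus $\one$ is a circulation, and $z=\one+3u_0$ with $u_0\in\ker\partial$. A balanced sample has members $u_0+c_i$, where $c_1,c_2,c_3$ are $0/1$-circulations with sum $\one$. Two $2$-moves, each merging two of the $c_i$, lead to the sample $u_0+\one,\,u_0,\,u_0$.
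\end{proof}

\section{The $R_{10}$ Model}

Consider the ten functionals $y_a+y_b$ on the lattice of Example \ref{ex:twelve}. We identify them with the edges of $K_5$. A basis is a connected spanning subgraph with exactly one cycle, of odd length, because $K_5$ has no two disjoint odd cycles. Such a basis has determinant $\pm2$, and the dual lattice has index $2$ in $\ZZ^5$. So the system is unimodular.

Its cycles modulo $2$ are the edge sets of even size in which all degrees are even. These are also the dependencies among the ten vectors of weight three in $(\ZZ/2)^5$, so the matroid is $R_{10}$. See \cite{DG} for more on this system.

The substitution $y_a=x_a+x_6/2$, with $x_1+\dots+x_6=0$, reveals a larger symmetry. Write $x_S=\sum_{i\in S}x_i$. Up to sign, the ten functionals become the $x_S$ with $|S|=3$, on the lattice
\[ \Lambda=\{x\in\RR^6 : x_1+\dots+x_6=0 \text{ and } x_S\in\ZZ \text{ whenever } |S|=3\}. \]
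Let $e_1,\dots,e_6$ be the unit vectors, and put $g_{ij}=e_i+e_j-\frac13\one$, where $i=j$ is allowed.

\begin{Lemma}\label{lem:short}
The nonzero points of $\Lambda$ with $|x_S|\le1$ for all triples $S$ are the vectors $e_i-e_j$ with $i\ne j$ and the vectors $\pm g_{ij}$.
\end{Lemma}

\begin{proof}
The listed vectors have the stated property. Conversely, the coordinates of a point of $\Lambda$ are congruent to each other modulo $\ZZ$ and lie in $\frac13\ZZ$. So, up to sign, $x=n$ or $x=n-\frac13\one$ with $n\in\ZZ^6$. Sort the coordinates in decreasing order. Since $x\ne0$, we have $x_{123}=1$ and $x_{456}=-1$.

Thus $(n_{123},n_{456})$ equals $(1,-1)$ in the first case and $(2,0)$ in the second. In both cases $n_3\le0\le n_4$, and hence $n_3=n_4=0$. This leaves $n=e_1-e_6$ in the first case, and $n=e_1+e_2$ or $n=2e_1$ in the second.
\end{proof}

\begin{Proposition}\label{prop:r10}
We have $m(R_{10})\le3$.
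\end{Proposition}

\begin{proof}
Consider the balanced samples of size $k$ and sum $z$. After a translation, one of them contains $0$. Then $|z_S|<k$ for all triples $S$. Choose a generic point $\xi$ close to $z/k$, and let $\FF=\{S:\xi_S>0\}$. This family contains one triple from each complementary pair. Our samples are precisely the samples of size $k$ and sum $z$ from the five-dimensional cell
\[ \Gamma(\xi)=\{x : 0\le x_S\le1 \text{ for all } S\in\FF\}. \]
So it suffices to show that this cell has Markov degree at most three.

We may assume that $\xi_1>\dots>\xi_6$. The family $\FF$ is determined by the set $X$ of triples that contain $1$ and are not in $\FF$. Since $\xi_{135}>\xi_{246}$, the triples $123,124,125,134,135$ lie in $\FF$. Moreover,
\[ \xi_{126}>\xi_{136}>\xi_{146}>\xi_{156}\quad\text{and}\quad \xi_{145}>\xi_{146}. \]
If $145\in X$, then $\xi_{136}>\xi_{236}>0$. This leaves six possibilities for $X$. The symmetry $x_i\mapsto-x_{7-i}$ exchanges $\{126,136,146,156\}$ with $\emptyset$, and $\{136,146,156\}$ with $\{156\}$. So four cases remain.

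Lemma \ref{lem:short} gives the lattice points of the cell. The vector $e_i-e_j$ lies in it exactly when every $S\in\FF$ that contains $j$ also contains $i$. The vector $g_{ij}$ lies in it exactly when every $S\in\FF$ meets $\{i,j\}$. The vector $-g_{ij}$ lies in it exactly when no $S\in\FF$ contains $\{i,j\}$. The outcome is:
\[
\begin{array}{l|l}
X&\text{lattice points}\\ \hline
\emptyset& e_1-e_j,\ \ g_{1j}\quad(j=1,\dots,6)\\
\{156\}&0,\ e_1-e_5,\ e_1-e_6,\ g_{12},\ g_{13},\ g_{14},\ -g_{56}\\
\{146,156\}&0,\ e_1-e_6,\ g_{12},\ g_{13},\ -g_{46},\ -g_{56}\\
\{145,146,156\}&0,\ g_{12},\ g_{13},\ g_{23},\ -g_{45},\ -g_{46},\ -g_{56}
\end{array}
\]
The third cell is a simplex, and its ideal is zero. The second and fourth cells have seven lattice points and hence a single affine relation each:
\begin{align*}
g_{12}+g_{13}+g_{14}&=0+(e_1-e_5)+(e_1-e_6),\\
g_{12}+g_{13}+g_{23}&=-g_{45}-g_{46}-g_{56}.
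\end{align*}
Each of these two ideals is generated by one cubic.

The first cell is the polytope of Example \ref{ex:twelve}, after relabeling. Put $f_j=e_j-\frac16\one$. Its lattice points are $p_j=f_1-f_j$ and $q_j=f_1+f_j$, and the only linear relation among the $f_j$ is $\sum_j f_j=0$. To a sample of size $k$ we associate $n\in\ZZ^6$, where $n_j$ is the number of copies of $q_j$ minus the number of copies of $p_j$. Besides the members prescribed by $n$, the sample contains $(k-\|n\|_1)/2$ spare pairs $\{p_j,q_j\}$. A $2$-move changes the index of a spare pair arbitrarily. Hence all samples with the same $n$ are connected.

Two samples of size $k$ have the same sum exactly when their vectors $n$ differ by an integer multiple of $\one$. The function $t\mapsto\|n+t\one\|_1$ is convex, and its parity is constant on integers. So it suffices to pass from $n$ to $n+\one$ when both have norm at most $k$.

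Let $\nu$ be the number of negative entries of $n$. Then
\[ \|n+\one\|_1=\|n\|_1+6-2\nu. \]
If $\nu<3$, there are therefore at least $3-\nu$ spare pairs. In all cases we can arrange that the sample contains three distinct points $p_a,p_b,p_c$. We replace them by the three points $q_j$ with $j\notin\{a,b,c\}$. This $3$-move turns $n$ into $n+\one$.
\end{proof}

\section{Quadrics and Cubics}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove (i) by induction on the number of elements of $M=M(E)$. If $M$ is graphic, cographic or isomorphic to $R_{10}$, then $m(M)\le3$ by Propositions \ref{prop:graphic}, \ref{prop:flow} and \ref{prop:r10}. Otherwise Theorem \ref{thm:seymour} writes $M$ as a sum of two smaller regular matroids, and Corollary \ref{cor:sum} applies.

Suppose now that $M$ has no $M^*(K_{3,3})$-minor. The same induction shows that $m(M)=2$, provided this holds in the $3$-connected base cases. Graphic matroids are covered by Proposition \ref{prop:graphic}. The matroid $R_{10}$ does not occur, since its single-element contractions are isomorphic to $M^*(K_{3,3})$ \cite{Ox}. If $M=M^*(G)$ is $3$-connected, then $G$ is planar or equal to $K_5$, by the theorem of Wagner and Hall that these are the only $3$-connected simple graphs without a $K_{3,3}$-minor \cite{Ox}. In the first case $M$ is graphic, and the second is Proposition \ref{prop:k5}.

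Conversely, suppose that $M/X\setminus Y\cong M^*(K_{3,3})$. We may take $X$ independent and $Y$ coindependent. The nine remaining functionals form a unimodular system on the sublattice where $X$ vanishes. Up to isomorphism and signs, this is the system of circulations on $K_{3,3}$, and one of its polytopes is a translate of $B_3$. That translate is also an $E$-polytope: impose $e(x)=0$ for $e\in X$, and choose redundant bounds for $e\in Y$. Its toric ideal is generated by a cubic.
\end{proof}

Part (i) applies to the polytope of every ample line bundle on a projective toric variety whose primitive ray generators form a unimodular system. Passing to a multiple of the bundle removes the cubics.

\begin{Corollary}
If $P$ is an $E$-polytope and $c\ge2$ is an integer, then $I_{cP}$ is generated by quadrics.
\end{Corollary}

\begin{proof}
Every lattice point $z$ of $cP$ is a sum of $c$ lattice points of $P$. Indeed, balance the sample $z,0,\dots,0$ of size $c$ inside a large $E$-polytope; its members then lie in $\Gamma(z/c)\subseteq P$. So every sample from $cP$ comes from a sample from $P$ that is divided into groups of size $c$. Exchanging two points between groups is a $2$-move in $cP$. Since $c\ge2$, such exchanges bring any three points into two groups. A $3$-move on those points is then a $2$-move in $cP$ as well.
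\end{proof}

A coloring of the vertices of a hypergraph is \emph{equitable} if, within each hyperedge, the sizes of any two color classes differ by at most one. The following extends the theorem of Asratian and Mirumyan \cite{AM} from the edges of bipartite graphs to all unimodular hypergraphs.

\begin{Corollary}
In a hypergraph with totally unimodular incidence matrix, any two equitable colorings with $k$ colors are joined by a sequence of equitable colorings in which each step recolors the union of at most three color classes with the same colors.
\end{Corollary}

\begin{proof}
Let $E$ consist of the incidence vectors of the hyperedges and the coordinate functionals. Up to renaming colors, the equitable colorings are the balanced samples of size $k$ and sum $\one$. Renaming can be done two colors at a time. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:balance}.
\end{proof}

Theorem \ref{thm:main} concerns generators only. We have not determined whether every $E$-polytope has a Gr\"obner basis of degree three. Nor have we decided whether every smooth $E$-polytope has a quadratic ideal, as B{\o}gvad's conjecture predicts; see \cite{HP}.

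\section{The Matching Model}

The matching polytope of a graph is the convex hull of the incidence vectors of its matchings. For bipartite graphs it is defined by a totally unimodular system, so its Markov degree is at most three. We now show that no bound holds for general graphs. The closest earlier result known to us is due to Koyama, Ogawa and Takemura \cite{KOT}, who found unbounded Markov degrees for multigraphs with a prescribed degree sequence.

For $k\ge3$, let $G_k$ be the simple graph with vertices $s$, $t$ and $a_i,b_i$ for $i\in\ZZ/k$, and with edges
\[ sa_i,\qquad ta_i,\qquad a_ib_i,\qquad b_ib_{i+1}\qquad (i\in\ZZ/k). \]
For odd $k$, its perfect matchings realize the ascending model of \cite[\S5]{SW} on the poset of rank one whose Hasse diagram is a cycle of length $2k$.

\begin{Theorem}\label{thm:matching}
The toric ideal of the perfect matching polytope of $G_k$ is generated by one binomial of degree $k$. The matching polytope of $G_k$ has Markov degree at least $k$.
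\end{Theorem}

\begin{proof}
A perfect matching joins $s$ to some $a_i$ and $t$ to some $a_j$ with $j\ne i$. Every other $a_l$ must be matched to $b_l$. Then $b_i$ and $b_j$ must be matched to each other, so $j=i\pm1$. Hence there are exactly $2k$ perfect matchings. We write $N_i^+$ for the one containing $sa_i$ and $ta_{i+1}$, and $N_i^-$ for the one containing $sa_{i+1}$ and $ta_i$. These are the two that contain $b_ib_{i+1}$.

Consider a linear relation $\sum_i(\alpha_iN_i^++\beta_iN_i^-)=0$ among their incidence vectors. The edge $b_ib_{i+1}$ gives $\beta_i=-\alpha_i$, and the edge $sa_i$ gives $\alpha_i+\beta_{i-1}=0$. So all $\alpha_i$ are equal. Conversely, $\sum_iN_i^+=\sum_iN_i^-$, because both sides contain each edge $a_ib_i$ exactly $k-2$ times and every other edge once. The toric ideal is therefore generated by
\[ \prod_{i\in\ZZ/k} p_{N_i^+}\;-\;\prod_{i\in\ZZ/k} p_{N_i^-}. \]
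Any $k$ matchings with this sum must all be perfect. So the two monomials above are the only ones in their fiber for the full matching polytope too. As they have no common factor, their difference is a minimal generator of that ideal.
\end{proof}

In particular, the graph $G_5$, with $12$ vertices and $20$ edges, violates the bound four conjectured in \cite{MMOT}.

\end{document}
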